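# Integral homology representations arising from the half cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleting the half cube shaped faces of dimension at least $k$ from the $n$-dimensional half cube leaves a complex with one nonzero reduced homology group. Green computed the complex character of $W(D_n)$ on this group, and matched its restriction to $\mathfrak S_n$ with a homology representation of the complement of the $k$-equal arrangement. We determine these representations over every commutative ring. For $k<n$, the type $D$ decomposition holds exactly when $2$ is invertible, and the module is indecomposable in characteristic $2$. The type $A$ decomposition holds over $\mathbb Z$ and extends to all homology groups of the complement. We also find the exact ranges in which the comparison with the arrangement holds for cohomology, for equivariant chain complexes and for equivariant homotopy types.

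## 1. Introduction

The half cube $\mathrm h\gamma_n$ is the convex hull of those vertices of $[-1,1]^n$ that have an even number of negative coordinates. Its intersections with the faces of the cube of dimension at least $3$ are called *half cube shaped*, and its other faces are simplices. For $n\ge4$ and $3\le k\le n$, let $C_{n,k}$ be the complex that remains when the open half cube shaped faces of dimension at least $k$ are discarded. Green [9] showed that its reduced homology is a free abelian group $H$ in degree $k-1$, and Green and Harper [11] found a basis. The Coxeter group $W(D_n)$ acts on $H$.

Let $M_{n,k}$ be the set of points of $\mathbb R^n$ with no $k$ equal coordinates. Green's main results [10, Theorems 4.4 and 4.7] make three assertions about $\mathbb C\otimes H$:

(a) for $W(D_n)$, it is the multiplicity free sum of the irreducibles labelled $\{[m-k+1,1^{k-1}],[n-m]\}$, where $k\le m\le n$;

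(b) for $\mathfrak S_n$, it is a direct sum of modules induced from hook representations;

(c) for $\mathfrak S_n$, it is isomorphic to the $(k-2)$-nd homology, and to the $(k-2)$-nd cohomology, of $M_{n,k}$.

The proofs compare characters, so they do not describe $H$ itself or its modular reductions. The related calculations for the hyperoctahedral group by Stanley [18] and by Galetto, Montaño and Wellner [8] are also in characteristic zero.

More is known about $M_{n,k}$. Its homology groups were found by Björner and Welker [3], and their characters are given in [17, 19]. Dobrinskaya and Turchin [7], following Baryshnikov, give integral generators and relations. Their hook decomposition is integral for configurations in $\mathbb R^d$ with $d\ge2$, but is only rational for the line (see [12, (1.1)]). Baryshnikov, Klivans and Kosar [2] explained geometrically why $H_{k-2}(M_{n,k})$ has the same rank as the top homology of the $(k-1)$-skeleton of the cube, and an integral isomorphism between these two groups is implicit in [2, 7]. For $n<2k$, Tril [20] proved that this skeleton is homotopy equivalent to the suspension $\Sigma M_{n,k}$.

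In this paper, we decide over which commutative rings each of (a), (b) and (c) holds. For $k<n$, the decomposition in (a) holds if and only if $2$ is a unit (Theorem 5.1). The module is multiplicity free in every odd characteristic, even when it is not semisimple. In contrast, it is indecomposable over $\mathbb Z$ and in characteristic $2$. Its integral endomorphism ring is the Bose–Mesner algebra of the $(n-k)$-cube.

Assertion (b) and the homology half of (c) hold over every ring, and (b) extends to a decomposition of every homology group of $M_{n,k}$ into indecomposable lattices. The cohomology half of (c) holds if and only if $n!/k!$ is a unit (Theorem 5.2).

The isomorphism in (c) comes from an equivariant map $\Sigma M_{n,k}\to C_{n,k}$, and one may ask whether this map splits before homology is taken. Theorem 5.3 answers this. It splits in the equivariant homotopy category if and only if $n<2k$. It splits in the derived category of $\mathbb Z\mathfrak S_n$ if and only if
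$$n<\min(k+q,\,4r),$$
where $q$ is the least prime power with $q\ge k$, and $r$ is the least prime power with $r>k/2$.

## 2. Hook representations of the symmetric group

Throughout, $n\ge4$, $3\le k\le n$ and $\mathbf n=\{1,\dots,n\}$. We write $R$ for a nonzero commutative ring, $\mathbb F$ for a field, and $X_R$ for $R\otimes X$. The derived category of a ring $\Gamma$ is $\mathcal D(\Gamma)$, and $X[i]$ is the module $X$ placed in homological degree $i$.

**Definition 2.1.** For a finite set $J$, let $\Lambda(J)$ be the exterior algebra over $\mathbb Z$ on generators $e_j$ ($j\in J$), with monomial basis $e_I$ ($I\subseteq J$). It is a chain complex under the graded derivation $\partial$ with $\partial e_j=1$. Put
$$K(J)=\Lambda^{<k}(J),\qquad L(J)=\partial\Lambda^k(J),\qquad z_S=\partial e_S\quad(|S|=k).$$
For $t\ge1$, define the $\mathbb Z\mathfrak S_n$-module
$$T(n,t)=\bigoplus_{(J_1,\dots,J_t)}L(J_1)\otimes\cdots\otimes L(J_t),$$
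where the sum is over ordered tuples of pairwise disjoint subsets of $\mathbf n$.

If $J\neq\emptyset$, multiplication by any $e_j$ contracts $\Lambda(J)$. Hence $K(J)\simeq L(J)[k-1]$ and $\Lambda(J)/K(J)\simeq L(J)[k]$. Also $L(J)=\bigwedge^{k-1}E(J)$, where $E(J)\subset\mathbb Z^J$ is the lattice of vectors with sum zero. Thus $L(J)=0$ if $|J|<k$. If $|J|=m\ge k$, then $L(J)$ is the Specht lattice of the hook $[m-k+1,1^{k-1}]$, which we denote by $L_m$. Grouping tuples by their sizes gives
$$T(n,t)\cong\bigoplus_{\substack{m_0+\dots+m_t=n\\ m_0\ge0,\ m_1,\dots,m_t\ge k}}(\mathrm{id}_{m_0}\otimes L_{m_1}\otimes\cdots\otimes L_{m_t})\uparrow_{\mathfrak S_{m_0}\times\cdots\times\mathfrak S_{m_t}}^{\mathfrak S_n}.\tag{1}$$

**Lemma 2.2.** *Let $\operatorname{char}\mathbb F\ne2$ and $m\ge k$. If $m=k$, or if $m\neq0$ in $\mathbb F$, then $(L_m)_{\mathbb F}$ is simple and nontrivial. Otherwise it is a nonsplit extension of two nonisomorphic nontrivial simple modules.*

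*Proof.* If $m=k$, we have the sign module. In general, let $D$ be the quotient of $E(J)_{\mathbb F}$ by the constant vectors it contains. Peel's theorem ([16], [13, §24]) states that the modules $\bigwedge^iD$, for $0\le i\le\dim D$, are simple and pairwise nonisomorphic. The one with $i=0$ is trivial.

If $m\ne0$ in $\mathbb F$, our module is $\bigwedge^{k-1}D$. If $m=0$ in $\mathbb F$ and $m>k$, it has the two factors $\bigwedge^{k-2}D$ and $\bigwedge^{k-1}D$. It is generated by $z_S$, and the only vectors of $\Lambda^{k-1}(J)_{\mathbb F}$ on which $\mathrm{Sym}(S)$ acts by the sign are the multiples of $z_S$. Its endomorphisms are therefore scalars, so it is indecomposable. ∎

**Lemma 2.3.** *If $m=k$, or if $m>k$ is a unit of $R$, then $(L_m)_R$ is self-dual. If $m>k$ and $m=0$ in $\mathbb F$, then $(L_m)_{\mathbb F}$ is not self-dual.*

*Proof.* The sign module is self-dual, and the standard form on $E(J)$ has determinant $m$. This proves the first assertion. In odd characteristic the second follows from Lemma 2.2, because simple $\mathbb F\mathfrak S_m$-modules are self-dual [13, Theorem 11.5].

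Suppose the characteristic is $2$. The fixed vectors of $\Lambda^{k-1}$ are spanned by the sum of all monomials, which is a cycle if and only if $m-k+2$ is even. So $(L_m)_{\mathbb F}$ has a nonzero fixed vector if and only if $k$ is even. The invariant functionals on $\Lambda^k$ are spanned by the sum of the coefficients, which kills $\partial\Lambda^{k+1}$ if and only if $k+1$ is even. Since $L_m\cong\Lambda^k/\partial\Lambda^{k+1}$, the dual has a nonzero fixed vector if and only if $k$ is odd. ∎

**Lemma 2.4.** *Let $1\le t\le n/k$.*

(i) *Each summand in (1) is an indecomposable $\mathbb Z\mathfrak S_n$-module.*

(ii) *The module $T(n,t)_R$ is self-dual if and only if $(n-(t-1)k)!/k!$ is a unit of $R$.*

*Proof.* Let $f$ be an idempotent endomorphism of a summand $X$. The lattice being induced is absolutely irreducible over $\mathbb Q$, so the diagonal blocks of $f$ all equal the same integer scalar $c$. Then $\operatorname{rank}f=\operatorname{tr}f=c\operatorname{rank}X$, and $f$ is $0$ or $1$. This proves (i).

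The condition in (ii) is sufficient by Lemma 2.3. If it fails, let $m$ be the least nonunit with $k<m\le n-(t-1)k$, and pass to a residue field $\mathbb F$ of $R$ in which $m=0$. Restrict to $\mathfrak S_m=\mathrm{Sym}(\mathbf m)$, where $\mathbf m=\{1,\dots,m\}$. Each orbit of tuples contributes a module induced from the outer tensor product of the $L(J_i)_{\mathbb F}$, regarded as modules for the groups $\mathrm{Sym}(J_i\cap\mathbf m)$, and a trivial factor.

If there is some $j\in J_i\setminus\mathbf m$, then the basis $\{e_a-e_j\}$ makes $E(J_i)$ a permutation module, so $L(J_i)_{\mathbb F}$ is self-dual. If $J_i\subsetneq\mathbf m$, it is self-dual by the minimality of $m$. If $J_i=\mathbf m$, the orbit contributes copies of $(L_m)_{\mathbb F}$, and the bound on $m$ ensures that at least one copy occurs.

The restriction is thus the sum of a self-dual module and a positive number of copies of $(L_m)_{\mathbb F}$. By Lemma 2.3 and the Krull–Schmidt theorem, it is not self-dual. ∎

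The next two lemmas are needed only for Theorem 5.3. For disjoint sets $J_1,J_2$, they concern the inclusion
$$\xi:K(J_1\cup J_2)\longrightarrow K(J_1)\otimes K(J_2)$$
of subcomplexes of $\Lambda(J_1\cup J_2)$. Maps of this kind describe cup products in moment-angle complexes [4, Chapter 4].

**Lemma 2.5.** *Let a group $P$ act on $J_1$ and $J_2$. If there are nonempty $P$-stable subsets $O_i\subseteq J_i$ with $|O_1|+|O_2|\le k$, then $\xi=0$ in $\mathcal D(\mathbb ZP)$.*

*Proof.* Let $X_i\subseteq K(J_i)$ be spanned by the $e_I$ with $|I\cup O_i|<k$. It has $\Lambda(O_i)$ as a tensor factor, so it is contractible over $\mathbb Z$. By Mayer–Vietoris, the $P$-stable complex $X_1\otimes K(J_2)+K(J_1)\otimes X_2$ is exact. It contains the image of $\xi$, because $|I_1|+|I_2|<k$ implies $|I_1\cup O_1|+|I_2\cup O_2|<2k$. ∎

**Lemma 2.6.** *Let $r$ be a power of a prime $p$ with $k/2<r<k$. Let $O_1,\dots,O_4$ be disjoint sets of size $r$, and let $P=P_1\times\dots\times P_4$, where $P_i$ is elementary abelian and acts regularly on $O_i$. If $J_1=O_1\cup O_2$ and $J_2=O_3\cup O_4$, then $\xi\neq0$ in $\mathcal D(\mathbb ZP)$.*

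*Proof.* We extend scalars to $\mathbb F=\mathbb F_r$ and restrict to shifted cyclic subgroups in the sense of Dade and Carlson [5]. Take a basis $(c_a)$ of $\mathbb F$ over $\mathbb F_p$ and a basis $(g_a)$ of $P_i$. Put
$$x_i=\sum_a c_a(g_a-1),\qquad \Gamma_i=\mathbb F[x_i]\cong\mathbb F[x]/(x^p).$$
For a proper subgroup $P'<P_i$, the image of $x_i$ in $\mathbb F[P_i/P']$ is not in the square of the radical. It can therefore be taken as one of the variables of this truncated polynomial ring, which is consequently free over $\Gamma_i$. So the exact complex $\Lambda_i=\Lambda(O_i)_{\mathbb F}$ is $\mathbb F$ in degrees $0$ and $r$, and is free over $\Gamma_i$ in between.

The algebra $\mathcal E_i=\operatorname{Ext}^*_{\Gamma_i}(\mathbb F,\mathbb F)$ has dimension one in each nonnegative degree, and has a central nonzerodivisor $u_i$ of degree $2$. Put $\Gamma=\bigotimes\Gamma_i$, $\mathcal E=\bigotimes\mathcal E_i$ and $u=u_1u_2u_3u_4$. We grade $\mathcal E\subset\mathcal E[u^{-1}]$ by $\mathbb Z^4$. Let $s=k-1-r$, so that $0\le s<r$, and choose $0\ne w_i\in\mathcal E_i^s$.

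For $i\neq j$, let $K_{ij}=K(O_i\cup O_j)_{\mathbb F}$. It contains $X_{ij}=\Lambda_i+\Lambda_j\simeq\mathbb F[1]$, and
$$K_{ij}/X_{ij}=\bigoplus_{a,b\ge1,\ a+b<k}\Lambda_i^a\otimes\Lambda_j^b.$$
Apply $\operatorname{Ext}^*_{\Gamma_i\otimes\Gamma_j}(-,\mathbb F)$. The terms with $b<r$ form a subcomplex whose Ext module is killed by a power of $u_j$. The remaining quotient is $(\Lambda_i^s\to\dots\to\Lambda_i^1)\otimes\mathbb F[r]$. Its first factor consists of $s$ free modules, so its Ext module is killed by $\mathcal E_i^{\ge s}$. Hence, for large $\ell$, both $w_iu_j^\ell$ and $(u_iu_j)^\ell$ kill the kernel and cokernel of the map on Ext induced by $X_{ij}\subseteq K_{ij}$.

Now consider the inclusion
$$\iota:X=X_{12}\otimes X_{34}\longrightarrow Y=K_{12}\otimes K_{34}.$$
Since $X\simeq\mathbb F[2]$, we may identify $\operatorname{Ext}^{*+2}_\Gamma(X,\mathbb F)$ with $\mathcal E$. From here on, $i\in\{1,2\}$, $j\in\{3,4\}$, and $i',j'$ are the other two indices. By the Künneth formula, $\iota^*$ becomes an isomorphism when $u$ is inverted, and the image of $\iota^*$ contains
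$$\omega_{ij}=w_iw_j(u_{i'}u_{j'})^\ell\ne0.$$

Suppose that $\xi=0$. The subcomplex $X'=\sum_{i,j}K_{ij}$ of $X$ lies in $K(J_1\cup J_2)_{\mathbb F}$, so in $\mathcal D(\Gamma)$ the map $\iota$ factors through
$$X/X'=\bigoplus_{i,j}(\Lambda_i\otimes\Lambda_j)/K_{ij}.$$
Write $\iota=\sum f_{ij}$ accordingly. The projection of $X$ to the $(i,j)$ summand is the quasi-isomorphism $X\to(\Lambda_i/\mathbb F)\otimes(\Lambda_j/\mathbb F)$, followed by a map of complexes on which $x_{i'}$ and $x_{j'}$ act as zero. That summand has homology only in degree $k$. By the Künneth formula again, the image of $f_{ij}^*$ lies in the sum of the components of $\mathcal E$ whose $i$-th and $j$-th degrees total at least $k-2$.

After $u$ is inverted, $f_{ij}^*(\iota^*)^{-1}$ is right multiplication by some $c_{ij}\in\mathcal E[u^{-1}]$, and $\sum c_{ij}=1$. The element $\omega_{ij}c_{ij}$ lies in the image of $f_{ij}^*$. However, the $i$-th and $j$-th degrees of $\omega_{ij}$ total $2s$, and $2s<k-2$ because $k<2r$. So every $c_{ij}$ has zero component in degree $(0,0,0,0)$. This contradicts $\sum c_{ij}=1$. ∎

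## 3. The half cube

Let $\tau_i$ change the sign of the $i$-th coordinate of $\mathbb R^n$. Then $G=W(D_n)$ is $N\rtimes\mathfrak S_n$, where $N$ is generated by the products $\tau_i\tau_j$.

**Definition 3.1.** For $|J|\ge k$, let $Q_J$ be the $(k-1)$-skeleton of $[-1,1]^J$, and let $U_J\subset\mathbb R^J$ be the set of points with fewer than $k$ zero coordinates. We omit the subscript if $J=\mathbf n$.

**Lemma 3.2.** *Both $Q$ and $C_{n,k}$ lie in $U$, and both inclusions are $G$-homotopy equivalences.*

*Proof.* The case of $Q$ is standard [4, Theorem 4.7.5]. Let $\mu(x)>0$ be the $k$-th smallest of the $|x_i|$. The formula $\rho(x)_i=x_i/\max(|x_i|,\mu(x))$ defines an equivariant retraction $U\to Q$, and the segment from $x$ to $\rho(x)$ lies in $U$. The same applies to $Q_J\subset U_J$.

For a vertex $v$ of the cube with an odd number of negative coordinates, put $\lambda^v_i=(1-v_ix_i)/2$. Let $\Delta_v$ be the simplex $\{\lambda_i^v\ge0,\ \sum_i\lambda_i^v\le1\}$, and let $\sigma_v$ be its facet opposite $v$. By the description of the faces in [9, §2.3], the cube is the union of $\mathrm h\gamma_n$ and the $\Delta_v$, we have $\Delta_v\cap\mathrm h\gamma_n=\sigma_v$, and $C_{n,k}=(\mathrm h\gamma_n\cap Q)\cup\bigcup_v\sigma_v$. We may therefore define
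$$X=C_{n,k}\cup\bigcup_v\Delta_v=Q\cup\bigcup_v\Delta_v.$$
A point of $\Delta_v$ has at most two zero coordinates, so $X\subset U$.

Distinct odd vertices $v,w$ differ in at least two places, and $\lambda_i^v+\lambda_i^w=1$ in each such place. It follows that $\Delta_v\cap\Delta_w$ lies in $\sigma_v\cap\sigma_w$ and in a $2$-face of the cube, hence in $Q$.

The subcomplexes $\sigma_v$ and $\Delta_v\cap Q$ of $\Delta_v$ are star-shaped about the barycentre of $\sigma_v$ and about $v$, respectively. The stabilizer $G_v$ fixes these points, so both subcomplexes are strong $G_v$-deformation retracts of $\Delta_v$. Transporting the deformations by $G$ and gluing them shows that $C_{n,k}$ and $Q$ are $G$-deformation retracts of $X$. Since $Q\subset U$ is an equivalence, so are $X\subset U$ and $C_{n,k}\subset U$. ∎

The next calculation uses the usual splitting of the chains of a real moment-angle complex (compare [4, 6]), and keeps track of the sign changes. The *mask* of a face of the cube is its set of nonconstant coordinates.

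**Lemma 3.3.** *The cellular chain complex of $Q$ is $\mathfrak S_n$-isomorphic to $\bigoplus_{J\subseteq\mathbf n}K(J)$. Thus $H=\bigoplus_JL(J)$ and $H_{k-1}(C_{n,k};R)=H_R$. Writing $[J,\omega]$ for the element $\omega$ of the summand $J$, and $y_i=\tau_i-1$, we have*
$$y_i[J,\omega]=\begin{cases}[J\cup\{i\},\omega]&\text{if }i\notin J,\\-2[J,\omega]&\text{if }i\in J.\end{cases}\tag{2}$$
*The $k$-face with mask $S$ whose constant coordinates are negative exactly on $B$ has boundary*
$$\sum_{S\subseteq J\subseteq S\cup B}[J,z_S].\tag{3}$$

*Proof.* Let $a$ and $b$ be the vertices $1$ and $-1$ of $[-1,1]$, and let $e$ be its edge, with $\partial e=d=b-a$. Then $a,d,e$ is a basis of the chains, and the sign change sends it to $a+d,-d,-e$. Let $[J,e_I]$ be the tensor with $e$ in the positions $I$, $d$ in the positions $J\setminus I$, and $a$ elsewhere. This identifies the chains of the cube with $\bigoplus_J\Lambda(J)$, and gives (2). Expanding $b=a+d$ gives (3). The assertions about homology follow from Lemma 3.2. ∎

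Let $\mathcal H_d$ be the integral Bose–Mesner algebra of the $d$-cube. This is the commutative ring with $\mathbb Z$-basis $A_0,\dots,A_d$, where $A_j$ is the $0,1$-matrix recording the pairs in $\{\pm1\}^d$ at Hamming distance $j$.

**Lemma 3.4.** *If $2$ is not a zero divisor in $R$, then $\operatorname{End}_{RG}(H_R)\cong R\otimes\mathcal H_{n-k}$.*

*Proof.* Let $A_j$ send a $k$-face of the cube to the sum of its translates whose constant coordinates differ from its own in $j$ places. This is an action of $\mathcal H_{n-k}$ on $k$-chains that commutes with $G$. On faces with mask $S$, the operator $A_j$ is the $j$-th elementary symmetric function in the $\tau_i$ with $i\notin S$.

Over $\mathbb Q$, consider the joint eigenspace on which $\tau_i=-1$ exactly for $i\in J$. It involves only masks $S\subseteq J$, so $A_j$ acts on it by a scalar. The kernel of $\partial$ is stable under the $\tau_i$, and hence under $A_j$. Since $H$ is the group of $k$-chains modulo $\ker\partial$, we obtain a homomorphism $R\otimes\mathcal H_{n-k}\to\operatorname{End}_{RG}(H_R)$.

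Let $S=\{1,\dots,k\}$. By (3), the element $z=[S,z_S]$ is the boundary of a $k$-face, so it generates $H_R$. The group $W(D_k)\times\mathfrak S_{n-k}$ acts by $\mathrm{sgn}\otimes\mathrm{id}$ on $z$, and therefore on its image $w$ under any endomorphism.

Regard $w$ as a $(k-1)$-chain. A face with two constant coordinates in $S$ is fixed pointwise by a reflection of $W(D_k)$, so its coefficient in $w$ is zero. Thus $w$ is supported on the facets of the $k$-faces with mask $S$. These $k$-faces are disjoint, and $W(D_k)$ is transitive on the facets of each. So $w$ is uniquely a linear combination of their boundaries. Invariance under $\mathfrak S_{n-k}$ now shows that $w$ is uniquely a linear combination of the $A_jz$. The homomorphism is therefore bijective. ∎

By (2), the subgroups $H^{\ge m}=\bigoplus_{|J|\ge m}L(J)$ are $G$-submodules of $H$.

**Lemma 3.5.** *If $\operatorname{char}\mathbb F=2$, then every $\mathbb FN$-endomorphism $f$ of $H_{\mathbb F}$ is the sum of a scalar and a nilpotent map.*

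*Proof.* We work over $\mathbb F$. Let $\mathfrak a$ be the augmentation ideal of $\mathbb FN$. If $j\in S\subset J$ and $i\in J\setminus S$, then (2) gives
$$(\tau_i\tau_j-1)[J\setminus\{i\},z_S]=[J,z_S].\tag{4}$$
It follows from (2) and (4) that $\mathfrak aH^{\ge m}=H^{\ge m+1}$ for $m\ge k$. Hence $f$ induces maps $f_0$ and $f_1$ on the layers $|J|=k$ and $|J|=k+1$. These intertwine the map $y_i+y_j$ between the two layers, because it is induced by $\tau_i\tau_j-1$.

The first layer has a basis of elements $[S,z_S]$. If $|J|=k+1$, the only relation among the $z_S$ in $L(J)$ is that their sum is zero, so any two of them are independent. The kernel of $y_i+y_j$ on the first layer is therefore spanned by the $[S,z_S]$ with $i,j\in S$. Intersecting these kernels over the pairs in a given $S$ shows that $f_0$ multiplies $[S,z_S]$ by a scalar $c_S$.

By (4), we have $f_1[J,z_S]=c_S[J,z_S]$. Applying $f_1$ to the relation in $L(J)$ shows that the $c_S$ with $S\subset J$ are equal. Any two $k$-sets are joined by a sequence of single exchanges, so all the $c_S$ have the same value $c$. Then $(f-c)H\subseteq\mathfrak aH$, and $f-c$ is nilpotent. ∎

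For an $\mathfrak S_m$-module $X$, write $(X\otimes\mathrm{id}_{n-m})\uparrow^{\mathfrak S_n}=\bigoplus_{|J|=m}X_J$. Let $\widehat X$ be the $G$-module obtained by making $\tau_i$ act on $X_J$ as $-1$ if $i\in J$, and as $1$ otherwise. This construction is exact. We put $\mathcal S_m=\widehat{L_m}$. It is the Specht lattice with complex character $\chi^{\{[m-k+1,1^{k-1}],[n-m]\}}$.

**Lemma 3.6.** *Let $\operatorname{char}\mathbb F\neq2$, and let $X$ be a nontrivial simple $\mathbb F\mathfrak S_m$-module. Then $\widehat X$ is simple, and its isomorphism class determines $m$ and $X$.*

*Proof.* The characters of $N$ attached to $J$ and $J'$ agree only if $J'$ is $J$ or its complement $J^c$. As a module for $\mathrm{Sym}(J)\times\mathrm{Sym}(J^c)$, the $N$-eigenspace containing $X_J$ is therefore $X\otimes\mathrm{id}$ if $2m\ne n$, and $(X\otimes\mathrm{id})\oplus(\mathrm{id}\otimes X)$ if $2m=n$. In the latter case the summands are nonisomorphic. So a nonzero submodule contains some $X_J$, and hence all of them.

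Suppose $\widehat X\cong\widehat Y$ for a simple $\mathbb F\mathfrak S_{m'}$-module $Y$. The same eigenspace of $\widehat Y$ is made up of $Y\otimes\mathrm{id}$ (if $m'=m$) and $\mathrm{id}\otimes Y$ (if $m'=n-m$). Only the first can be isomorphic to $X\otimes\mathrm{id}$. ∎

## 4. The $k$-equal arrangement

Let $Z(x)$ be the set of real numbers occurring at least $k$ times among the coordinates of $x$. Then $M=M_{n,k}$ is defined by $Z(x)=\emptyset$. We write $V=\mathbb R^n\setminus M$.

The following proof uses a simplicial resolution in the style of Vassiliev. Such a resolution was applied in [2] to the degree $k-2$.

**Lemma 4.1.** *There are isomorphisms of $\mathbb Z\mathfrak S_n$-modules $H_{t(k-2)}(M;\mathbb Z)\cong T(n,t)$ for $t\geq1$. All other reduced homology groups of $M$ vanish.*

*Proof.* Let $\nu(a)=(a,a^2,\dots,a^n)$, so that $\nu(Z(x))$ is always affinely independent. Let $V_t$ consist of the pairs $(x,y)$ with $x\in V$ and $y$ a convex combination of at most $t$ points of $\nu(Z(x))$. Each $V_t$ is closed in $\mathbb R^{2n}$. The projection $V_n\to V$ is proper and its fibres are simplices. By the Vietoris–Begle theorem, it induces an isomorphism on compactly supported cohomology $H_c^*$.

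A point of $V_t\setminus V_{t-1}$ is given by $x$, by elements $a_1<\dots<a_t$ of $Z(x)$, and by a point of an open $(t-1)$-simplex. Apply to each coordinate of $x$ the homeomorphism of $\mathbb R$ that sends $a_s$ to $s$, is affine between these points, and has slope $1$ outside them. This gives an equivariant homeomorphism
$$V_t\setminus V_{t-1}\cong\mathbb R^{2t-1}\times Y_t,\qquad Y_t=\{x:1,\dots,t\in Z(x)\},$$
where $\mathfrak S_n$ acts trivially on the first factor.

Divide $\mathbb R$ into the points $1,\dots,t$ and $t+1$ open intervals. The cellular cochain complex computing $H_c^*(\mathbb R)$ is, after a shift by one degree, the chain complex $\Pi$ of a path. The edges $e^1,\dots,e^t$ of the path correspond to the points. The set $Y_t$ is a closed union of product cells, so
$$H_c^{n-i}(Y_t)\cong H_i(\Pi')\otimes\mathrm{sgn},$$
where $\Pi'$ is the quotient of $\Pi^{\otimes n}$ by the tensors in which some $e^s$ occurs fewer than $k$ times. The sign comes from shifting the $n$ factors.

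The complex $\Pi$ is the direct sum of the span of one vertex and the complexes $\mathbb Ze^s\to\mathbb Z\partial e^s$. As in Lemma 3.3, it follows that
$$\Pi'\cong\bigoplus_{(J_1,\dots,J_t)}\ \bigotimes_{s=1}^t\Lambda(J_s)/K(J_s)\simeq T(n,t)[tk].$$
So $H_c^*(V_t\setminus V_{t-1})$ is $T(n,t)\otimes\mathrm{sgn}$, concentrated in degree $n-1-t(k-2)$.

These degrees strictly decrease with $t$. By induction, every connecting map $H_c^i(V_{t-1})\to H_c^{i+1}(V_t\setminus V_{t-1})$ is zero, and the groups just found are the groups $H_c^*(V)$. Alexander duality, $\widetilde H_i(M)\cong H_c^{n-1-i}(V)\otimes\mathrm{sgn}$, completes the proof. ∎

Let $U_J^+$ (respectively, $U_J^-$) be the open subset of $U_J$ on which every element of $Z(x)$ is positive (respectively, negative). The set $U_J^\pm$ is star-shaped about $\pm\mathbf 1=\pm(1,\dots,1)$, and $U^+\cap U^-=M$. Put $U'=U^+\cup U^-$. On the unreduced suspension of $M$, define
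$$\varphi:\Sigma M\to U',\qquad\varphi(x,s)=(1-|s|)x+s\mathbf 1\quad(-1\le s\le1).$$

**Lemma 4.2.** *The map $\varphi$ is an $\mathfrak S_n$-homotopy equivalence, and the inclusion $U'\subseteq U$ induces an isomorphism on $H_{k-1}$.*

*Proof.* An invariant partition of unity shows that $U'$ is equivariantly equivalent to the double mapping cylinder of $U^-\leftarrow M\to U^+$. Both $U^\pm$ are equivariantly contractible, which proves the first assertion.

Let $x$ vanish on a $k$-set $S$ and have distinct nonzero coordinates elsewhere. A small sphere about $x$ in $x+\mathbb R^S$ lies in $U'$. The retraction $\rho$ maps it homeomorphically onto the boundary of the $k$-face with mask $S$ and the same signs as $x$. These boundaries generate $H$, so $H_{k-1}(U')\to H$ is onto. By Lemmas 3.3 and 4.1, both groups are free of the same finite rank. ∎

We write $\mathrm{Ch}$ for integral singular chains and $\widetilde{\mathrm{Ch}}$ for the augmentation kernel. In the derived category we use the standard identifications with cellular chains, which respect cellular maps and products. Projection onto the summand $J$ in Lemma 3.3 gives morphisms
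$$\pi_J:\mathrm{Ch}(U_J)\to K(J),\qquad\pi_J^\pm:\mathrm{Ch}(U_J,U_J^\pm)\simeq\widetilde{\mathrm{Ch}}(U_J)\to K(J).$$

Let $J_1,J_2\subseteq\mathbf n$ be disjoint sets of size at least $k$. Coordinate projection maps the pair $(U,U')$ to $(U_{J_1},U_{J_1}^+)\times(U_{J_2},U_{J_2}^-)$. Following it by $\pi_{J_1}^+\otimes\pi_{J_2}^-$ gives
$$\theta_{J_1J_2}:\mathrm{Ch}(U,U')\to K(J_1)\otimes K(J_2)\simeq(L(J_1)\otimes L(J_2))[2k-2],$$
a morphism over the stabilizer of $(J_1,J_2)$. By Frobenius reciprocity, these assemble into a morphism $\Theta:\mathrm{Ch}(U,U')\to T(n,2)[2k-2]$ in $\mathcal D(\mathbb Z\mathfrak S_n)$.

**Lemma 4.3.** *If $n<3k$, then $\Theta$ is an isomorphism.*

*Proof.* By Lemmas 4.1 and 4.2, the homology of $(U,U')$ is a copy of $T(n,2)$ in degree $2k-2$. It is therefore enough to show that $\Theta$ is onto in homology.

Fix disjoint sets $J_1,J_2$ and $k$-subsets $S_i\subseteq J_i$. Choose $x$ equal to $-1$ on $S_1$ and to $1$ on $S_2$. Take its other coordinates to be distinct, less than $-1$ on $J_1\setminus S_1$, in $(-1,1)$ on $J_2\setminus S_2$, and greater than $1$ elsewhere. Let $D_i$ be a small disc about $0$ in the sum-zero hyperplane of $\mathbb R^{S_i}$. Then $x+(D_1\times D_2)$ is a relative cycle of $(U,U')$. We compute its image under $\theta_{I_1I_2}$ for each pair $(I_1,I_2)$.

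If $S_1\not\subseteq I_1$, the cycle projects into $U_{I_1}^+$, so the image is zero. Similarly, it is zero if $S_2\not\subseteq I_2$. Otherwise the cycle projects to the product of the discs $x|_{I_i}+D_i$.

The class of the first disc in $\widetilde H_{k-1}(U_{I_1})$ is the boundary of the cone on that disc with apex $\mathbf 1$. This cone meets the complement of $U_{I_1}$ only at $(x|_{I_1}+\mathbf 1)/2$, and does so transversally. Up to sign, the class is therefore the boundary of the $k$-face with mask $S_1$ whose negative coordinates are those with $x_j<-1$. By (3), $\pi_{I_1}^+$ sends it to $\pm z_{S_1}$ if $I_1\subseteq J_1$, and to zero otherwise. Using the apex $-\mathbf 1$, we find in the same way that $\pi_{I_2}^-$ sends the second disc to $\pm z_{S_2}$ if $I_2\subseteq J_1\cup J_2$, and to zero otherwise.

The image under $\Theta$ is thus $\pm z_{S_1}\otimes z_{S_2}$ in the summand $(J_1,J_2)$, plus terms in summands with a smaller value of $|I_1|+|I_1\cup I_2|$. Surjectivity follows by induction on this value. ∎

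Let $\beta:\widetilde{\mathrm{Ch}}(U)\to\mathrm{Ch}(U,U')$ be the natural map.

**Lemma 4.4.** *Let $P\le\mathfrak S_n$ stabilize $J_1$ and $J_2$, and suppose that its orbits in $J_1\cup J_2$ have fewer than $k$ elements. In $\mathcal D(\mathbb ZP)$, we have $\theta_{J_1J_2}\beta=0$ if and only if $\xi=0$.*

*Proof.* Let $J$ be $J_1$ or $J_2$. The composite $\mathrm{Ch}(U_J)\to\mathrm{Ch}(U_J,U_J^\pm)\simeq\widetilde{\mathrm{Ch}}(U_J)$ is represented by $c\mapsto c-\varepsilon(c)\langle\pm\mathbf 1\rangle$, where $\varepsilon$ is the augmentation.

Giving distinct values to distinct orbits produces a $P$-fixed point of $U_J^+\cap U_J^-$. So $\mathbf 1$ and $-\mathbf 1$ are joined by a path of fixed points in $U_J$, and the two chain maps above are $P$-homotopic. Since $\pi_J$ kills the vertex $\mathbf 1$, both $\pi_J^\pm$ pull back to $\pi_J$ on $\mathrm{Ch}(U_J)$.

It follows that $\theta_{J_1J_2}\beta$ is induced by the cellular projection $Q\to Q_{J_1}\times Q_{J_2}$, followed by $\pi_{J_1}\otimes\pi_{J_2}$. On the reduced chains $\bigoplus_{I\neq\emptyset}K(I)$ of $Q$, this is $\xi$ on the summand $I=J_1\cup J_2$ and zero on the others. ∎

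## 5. Main results

If $k=n$, then $H$ is the sign representation. We exclude this case from the first theorem.

**Theorem 5.1.** *Let $3\le k<n$, and regard $H_R=H_{k-1}(C_{n,k};R)$ as a module for $G=W(D_n)$.*

(i) *The module $H_R$ has a filtration whose quotients, from top to bottom, are $(\mathcal S_k)_R,\dots,(\mathcal S_n)_R$. It is isomorphic to their direct sum if and only if $2$ is a unit of $R$.*

(ii) *If $2$ is not a unit and $R$ has no idempotents other than $0$ and $1$, then $H_R$ is indecomposable, even as a module for $N$.*

(iii) *If $2$ is not a zero divisor, then $\operatorname{End}_{RG}(H_R)\cong R\otimes\mathcal H_{n-k}$.*

(iv) *The composition factors of $H_{\mathbb F}$ are pairwise nonisomorphic if and only if $\operatorname{char}\mathbb F\ne2$. In that case $(\mathcal S_m)_{\mathbb F}$ is simple, unless $m>k$ and $m=0$ in $\mathbb F$, when it is uniserial of length two.*

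*In particular, $H_{\mathbb F}$ is semisimple if and only if the integer $2\cdot n!/k!$ is nonzero in $\mathbb F$.*

*Proof.* By (2), we have $H^{\ge m}/H^{\ge m+1}\cong\mathcal S_m$. If $2$ is a unit, repeat the proof of Lemma 3.3 with $a$ replaced by $(a+b)/2$, which is fixed by the sign change. This gives $H_R\cong\bigoplus_m(\mathcal S_m)_R$. If $2$ is not a unit, then $R$ has a residue field $\mathbb F$ of characteristic $2$, and $H_{\mathbb F}$ is indecomposable by Lemma 3.5. This proves (i).

In (ii), the image of an idempotent $RN$-endomorphism is a finitely generated projective $R$-module, and has constant rank by the hypothesis on idempotents. Reduction to the same field $\mathbb F$ shows that this rank is zero or the rank of $H$. Part (iii) is Lemma 3.4.

Suppose that $\operatorname{char}\mathbb F\neq2$. Lemmas 2.2 and 3.6 give the lengths in (iv) and show that the composition factors are distinct. By (iii), the dimension of the endomorphism algebra equals the number of summands in (i), so each summand is indecomposable.

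In characteristic $2$, the group $N$ acts trivially on each $(\mathcal S_m)_{\mathbb F}$, and $\partial$ maps $(\mathcal S_k)_{\mathbb F}\cong\Lambda^k(\mathbf n)_{\mathbb F}$ onto $(\mathcal S_n)_{\mathbb F}=L(\mathbf n)_{\mathbb F}$. So some composition factor is repeated. The last assertion follows from (i), (ii) and (iv). ∎

Composing $\varphi$ with an equivariant homotopy inverse of $C_{n,k}\subset U$ gives an $\mathfrak S_n$-map $\Phi:\Sigma M_{n,k}\to C_{n,k}$.

**Theorem 5.2.** *Let $n\ge4$, $3\le k\le n$ and $1\le t\le n/k$.*

(i) *For every $R$, there are isomorphisms of $R\mathfrak S_n$-modules*
$$H_{k-2}(M_{n,k};R)\cong H_{k-1}(C_{n,k};R)\cong\bigoplus_{m=k}^n(\mathrm{id}_{n-m}\otimes L_m)_R\uparrow_{\mathfrak S_{n-m}\times\mathfrak S_m}^{\mathfrak S_n},$$
*the first of which is induced by $\Phi$.*

(ii) *More generally, $H_{t(k-2)}(M_{n,k};R)\cong T(n,t)_R$. For $R=\mathbb Z$, formula (1) decomposes this module into indecomposables.*

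(iii) *The $R\mathfrak S_n$-modules $H_{t(k-2)}(M_{n,k};R)$ and $H^{t(k-2)}(M_{n,k};R)$ are isomorphic if and only if $(n-(t-1)k)!/k!$ is a unit of $R$. In particular, $H_{k-1}(C_{n,k};R)\cong H^{k-2}(M_{n,k};R)$ if and only if $n!/k!$ is a unit.*

*Proof.* All the integral homology groups involved are free. Homology over $R$ is therefore obtained by extending scalars, and cohomology is its dual. Part (i) follows from Lemmas 3.3 and 4.2. Parts (ii) and (iii) follow from Lemmas 4.1 and 2.4. ∎

Taking $R=\mathbb C$ in Theorems 5.1 and 5.2 recovers [10, Theorems 4.4 and 4.7].

**Theorem 5.3.** *Let $n\ge4$ and $3\le k\le n$. Let $q$ be the least prime power with $q\ge k$, and let $r$ be the least prime power with $r>k/2$.*

(i) *If $n<2k$, then $\Phi$ is an $\mathfrak S_n$-homotopy equivalence. If $n\ge2k$, then for no $j\ge0$ is $\Sigma^jC_{n,k}$ an $\mathfrak S_n$-homotopy retract of $\Sigma^{j+1}M_{n,k}$.*

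(ii) *In $\mathcal D(\mathbb Z\mathfrak S_n)$, the complex $\widetilde{\mathrm{Ch}}(C_{n,k})$ is a direct summand of $\widetilde{\mathrm{Ch}}(\Sigma M_{n,k})$ if and only if $n<\min(k+q,4r)$. In that case $\Phi_*$ has a right inverse.*

*Proof.* If $n<2k$, then $Z(x)$ has at most one element, so $U'=U$ and Lemma 4.2 applies. If $n\ge2k$, the subgroup $\mathfrak S_k\times\mathfrak S_{n-k}$ has no fixed point in $M$, and its fixed set in $U$ is $(\mathbb R\setminus\{0\})^2$. Its fixed sets in $\Sigma^{j+1}M$ and $\Sigma^jC_{n,k}$ therefore have reduced homology of total ranks $1$ and $3$, respectively. This proves (i).

We turn to (ii). The argument combines transfer with localization, as in Özaydin's work on the Tverberg problem [15]. Any split injection $\widetilde{\mathrm{Ch}}(U)\to\widetilde{\mathrm{Ch}}(U')$ is an isomorphism on $H_{k-1}$, because these groups are free of equal rank. By Lemma 4.2, its composite with the inclusion is then an automorphism of $\widetilde{\mathrm{Ch}}(U)$. So the summand exists if and only if $\Phi_*$ has a right inverse, which happens if and only if $\beta=0$.

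*Case 1: $n<\min(k+q,4r)$.* We have $q\le4k/3$. For $k<25$ this is seen by inspection, and for $k\ge25$ Nagura's theorem [14] provides a prime between $k$ and $6k/5$. Thus $n<3k$, and by Lemma 4.3 it suffices to show that each $\theta_{J_1J_2}\beta$ vanishes. This morphism is a class of degree $k-1$ in the cohomology of the stabilizer of $(J_1,J_2)$, with coefficients in $\operatorname{Hom}(H,L(J_1)\otimes L(J_2))$. By transfer, it is enough to show that it vanishes on each Sylow subgroup $P$ of the stabilizer.

Since $|J_i|\le n-k<q$, each $P$-orbit in $J_i$ has fewer than $k$ elements. Hence $J_i$ contains at least two orbits. Let $O_i$ be a smallest one, and suppose that $|O_1|+|O_2|>k$. If $|O_1|=|O_2|$, then $|O_1|\ge r$ and $n\ge4r$, which is excluded. Otherwise, both sizes are powers of the same prime, so we may assume $|O_2|\le|O_1|/2$. Then $|O_1|>2k/3$, and
$$q>|J_1|\ge2|O_1|>4k/3,$$
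which is also impossible. Therefore $|O_1|+|O_2|\le k$, and Lemmas 2.5 and 4.4 give the required vanishing.

*Case 2: $n\ge k+q$.* Let $P$ be an elementary abelian $p$-group acting regularly on a subset $O$ of size $q$ and fixing the other indices. A right inverse would make the restriction $H_P^*(U;\mathbb F_p)\to H_P^*(U';\mathbb F_p)$ on Borel cohomology injective.

The localization theorem [1, §3.1] states that, for a finite-dimensional $P$-CW complex $X$, the restriction $H_P^*(X)\to H^*(P)\otimes H^*(X^P)$ with $\mathbb F_p$ coefficients becomes an isomorphism when the Euler classes of the nontrivial characters are inverted. It would follow that $H^*(U^P)\to H^*((U')^P)$ is injective. But $M^P$ is empty, so $(U')^P$ is equivalent to two points. On the other hand, $U^P\cong(\mathbb R\setminus\{0\})\times U_{\mathbf n\setminus O}$ has nonzero cohomology in degree $k-1$, because $n-q\ge k$. So there is no right inverse.

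*Case 3: $4r\le n<k+q$.* Here $r<k$, since otherwise $r\ge q$ and $4r>k+q$. Choose four disjoint subsets of $\mathbf n$ of size $r$, and take $P$, $J_1$ and $J_2$ as in Lemma 2.6. That lemma and Lemma 4.4 show that $\beta\ne0$. ∎

**Remark 5.4.** If $k$ is a prime power, both thresholds in Theorem 5.3 equal $2k$. In general they differ: for $(n,k)=(12,6)$, the map $\Phi$ splits on equivariant chain complexes but not on equivariant homotopy types. The term $4r$ is also needed. For $k=33$ we have $k+q=70$ and $4r=68$, so the splitting first fails at $n=68$.

## References

1. C. Allday and V. Puppe, *Cohomological Methods in Transformation Groups*, Cambridge University Press, 1993.
2. Y. Baryshnikov, C. Klivans and N. Kosar, *On the topology of no $k$-equal spaces*, arXiv:1708.00032.
3. A. Björner and V. Welker, *The homology of "$k$-equal" manifolds and related partition lattices*, Adv. Math. 110 (1995), 277–313.
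4. V. Buchstaber and T. Panov, *Toric Topology*, American Mathematical Society, 2015.
5. J.F. Carlson, *The varieties and the cohomology ring of a module*, J. Algebra 85 (1983), 104–143.
6. S. Cho, S. Choi and S. Kaji, *Geometric representations of finite groups on real toric spaces*, arXiv:1704.08591.
7. N. Dobrinskaya and V. Turchin, *Homology of non-$k$-overlapping discs*, arXiv:1403.0881.
8. F. Galetto, J. Montaño and Z. Wellner, *Homology of Vietoris–Rips complexes of hypercube graphs via group actions*, arXiv:2606.20784.
9. R.M. Green, *Homology representations arising from the half cube*, arXiv:0806.1503.
10. R.M. Green, *Homology representations arising from the half cube, II*, arXiv:0812.1208.
11. R.M. Green and J.T. Harper, *Morse matchings on polytopes*, arXiv:1107.4993.
12. K. Grossnickle and V. Turchin, *Cycle index sum for non-$k$-equal configurations*, arXiv:1706.04664.
13. G.D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682, Springer, 1978.
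14. J. Nagura, *On the interval containing at least one prime number*, Proc. Japan Acad. 28 (1952), 177–181.
15. M. Özaydin, *Equivariant maps for the symmetric group*, preprint, 1987.
16. M.H. Peel, *Hook representations of the symmetric groups*, Glasgow Math. J. 12 (1971), 136–149.
17. I. Peeva, V. Reiner and V. Welker, *Cohomology of real diagonal subspace arrangements via resolutions*, Compositio Math. 117 (1999).
18. R.P. Stanley, *Some aspects of groups acting on finite posets*, J. Combin. Theory Ser. A 32 (1982), 132–161.
19. S. Sundaram and M. Wachs, *The homology representations of the $k$-equal partition lattice*, Trans. Amer. Math. Soc. 349 (1997), 935–954.
20. V. Tril, *On the connection between coordinate and diagonal arrangement complements*, arXiv:2409.18001.
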